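\documentclass[11pt]{amsart}

\usepackage{enumerate,url,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\partial}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\co}{co}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Sharp area bounds for harmonic maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A harmonic map of the unit disk into a planar convex body sends the concentric disk of radius $r$ to a set that fills at most the fraction $\frac{6}{\pi}\arctan\frac{\sqrt3\,r^2}{2+r^2}$ of the body. This bound is sharp, and we find its sharp counterpart for every order of rotational symmetry. We also show that a harmonic bijection onto any Jordan domain of perimeter $2\pi$ contracts the areas of concentric disks.
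\end{abstract}

\maketitle

\section{Introduction}

Let $\DD_r=\{z\in\C\colon \abs{z}<r\}$ and $\DD=\DD_1$. The area of a planar set $A$ will be denoted by $\abs{A}$, and its convex hull by $\co A$. One form of the Schwarz lemma says that an injective holomorphic map $f\colon\DD\to\C$ satisfies
\begin{equation}\label{holo}
\abs{f(\DD_r)}\le r^2\abs{f(\DD)},\qquad 0<r<1.
\end{equation}
Koh and Kovalev~\cite{KK} observed that an injective harmonic map may violate~\eqref{holo}, and proved that it cannot do so when $f(\DD)$ is a disk. Answering their question, Zhong and Kalaj~\cite{ZK} recently showed that $\abs{\co f(\DD_r)}\le\pi r^2$ for every harmonic map $f\colon\DD\to\DD$, and obtained the analogous result for balls of any dimension. They derive it from a mean width inequality, an equivalent form of which had been found by Deng, Li, Liu and Ma~\cite{DLLM}. All these arguments depend on the target being round.

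In this note we find the sharp area bound when the target is an arbitrary convex body in $\C$, that is, a compact convex set with nonempty interior. The extremal maps are Poisson integrals of step functions, a class studied in~\cite{Sh}. For $N\ge3$ let $\omega=e^{2\pi i/N}$, let $\Pi_N$ be the closed regular polygon with vertices $\omega^k$, and let $p_N\colon\DD\to\Pi_N$ be the bounded harmonic map whose boundary value at $e^{i\theta}$ is $\omega^k$ for $\abs{\theta-2\pi k/N}<\pi/N$. We will see that $\abs{p_N(\DD_r)}=\Lambda_N(r)\abs{\Pi_N}$, where
\[
\Lambda_N(r)=\frac{N}{\pi}\tan\frac{\pi}{N}\int_0^{r^2}\frac{1-x^{N-2}}{1-x^N}\,dx.
\]
In particular,
\[
\Lambda_3(r)=\frac6\pi\arctan\frac{\sqrt3\,r^2}{2+r^2},\qquad \Lambda_4(r)=\frac4\pi\arctan r^2.
\]

\begin{theorem}\label{main}
Let $K\subset\C$ be a convex body and let $f\colon\DD\to K$ be a harmonic map. The inequality
\begin{equation}\label{main1}
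\abs{\co f(\DD_r)}\le\Lambda_N(r)\,\abs{K},\qquad 0<r<1,
\end{equation}
holds in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $N=3$ and $K$ is arbitrary;
\item $N=4$ and $K$ is centrally symmetric;
\item $N\ge3$ and $K$ is invariant under a rotation by $2\pi/N$.
\end{enumerate}
In each case equality holds for some $r\in(0,1)$ if and only if $K=T(\Pi_N)$ and $f=T\circ p_N\circ R$, where $T$ is an invertible real-affine map and $R$ is a Euclidean isometry of $\DD$.
\end{theorem}

No injectivity, surjectivity or normalization is required of $f$. A disk satisfies~(c) for every $N$, and $\Lambda_N(r)\to r^2$ as $N\to\infty$. Thus the planar area inequalities of~\cite{KK,ZK} are the limiting case of Theorem~\ref{main}. The main step in the proof is the following $N$-point Schwarz lemma.

\begin{theorem}\label{npoint}
Let $N\ge 3$, $0<r<1$, and let $f\colon\DD\to\Pi_N$ be a harmonic map. Then for any points $z_0,\dots,z_{N-1}\in\overline{\DD_r}$
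\[
\frac1N\sum_{j=0}^{N-1}\omega^{-j}f(z_j)\in p_N(\overline{\DD_r}).
\]
\end{theorem}

Every point of the set on the right occurs, as one sees by taking $f=p_N$ and $z_j=\omega^jz$.

For a bijection onto the interior of $K$ we have $\abs{f(\DD)}=\Lambda_N(1)\abs{K}$, because $\Lambda_N(1)=1$. Comparison of derivatives at $r=1$ therefore extends the boundary estimate of~\cite{IKO,KK} to convex targets.

\begin{corollary}
Let $K$ and $N$ be as in Theorem~\ref{main}. If $f\in C^1(\overline{\DD})$ is a harmonic bijection of $\DD$ onto the interior of $K$, then
\[
\int_{\abs{z}=1}\abs{\det Df}\,\abs{dz}\ge\frac{2(N-2)}{\pi}\tan\Big(\frac{\pi}{N}\Big)\abs{K}.
\]
\end{corollary}

For injective maps the theorem of Koh and Kovalev can be strengthened in another way. The only property of the target disk that matters turns out to be its perimeter.

\begin{theorem}\label{perim}
Let $f$ be an orientation-preserving harmonic bijection of $\DD$ onto the interior of a Jordan curve of finite length $L$. Then
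\begin{equation}\label{perim1}
\abs{f(\DD_r)}+(1-r^4)\iint_{\DD_r}\abs{\bar\D f}^2\le\frac{L^2}{4\pi}\,r^2,\qquad 0<r<1.
\end{equation}
Equality holds for some $r\in(0,1)$ if and only if $f(z)=az+b$.
\end{theorem}

Because of the second term on the left, \eqref{perim1} improves on~\cite{KK} even when $f(\DD)=\DD$. In that case, for $f\in C^1(\overline\DD)$, differentiation at $r=1$ recovers the Jacobian-energy inequality $\int_{\abs{z}=1}\abs{\det Df}\ge\iint_\DD\abs{Df}^2$ of Iwaniec, Kovalev and Onninen~\cite{IKO}. Letting $r\to0$ in~\eqref{perim1} gives Kalaj's estimate $\abs{\D f(0)}\le L/(2\pi)$ from~\cite{Ka}.

We have not been able to remove injectivity from the perimeter bound, or to extend Theorem~\ref{main} beyond the plane.

\begin{question}
Is $4\pi\abs{f(\DD_r)}\le L^2r^2$ for every harmonic map of $\DD$ into a convex body of perimeter $L$? Are simplices the extremal targets in the higher-dimensional analog of Theorem~\ref{main}(a)?
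\end{question}

Two further observations relate Theorem~\ref{main} to~\eqref{holo}. First, ellipses are the only convex bodies for which the factor $r^2$ is valid. Let $bz+\sum_{n\ge0}b_nz^{-n}$ map $\{\abs{z}>1\}$ conformally onto $\C\setminus K$. The harmonic map $f(z)=bz+\sum_{n\ge0}b_n\bar z^n$ has the same boundary values, so it is a bijection of $\DD$ onto the interior of $K$ by the Rad\'o--Kneser--Choquet theorem~\cite[Ch.~3]{Du}. The quantity
\[
r^{-2}\abs{f(\DD_r)}=\pi\abs{b}^2-\pi\sum_{n\ge1}n\abs{b_n}^2r^{2n-2}
\]
tends to $\abs{K}$ as $r\to1$ and is strictly decreasing unless $f$ is affine. Hence the best constant in~\eqref{main1} for an individual body $K$ lies between $r^2$ and $\Lambda_3(r)$, and the two extremes characterize ellipses and triangles.

Second, convexity cannot be omitted from Theorem~\ref{main}. For injective harmonic maps onto arbitrary domains the sharp form of~\eqref{holo} is
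\begin{equation}\label{nonconvex}
\abs{f(\DD_r)}\le(2r^2-r^4)\abs{f(\DD)},
\end{equation}
with equality for $z+\bar z^2/2$, whereas $\Lambda_3(r)/r^2\to3\sqrt3/\pi<2$ as $r\to0$. To verify~\eqref{nonconvex}, assume that $f$ preserves orientation. By Lewy's theorem~\cite[Ch.~2]{Du}, $\det Df=\abs{\D f}^2(1-\abs{\nu}^2)>0$ with a holomorphic function $\nu\colon\DD\to\DD$. The Schwarz--Pick lemma shows that $q=\det Df/(1-\abs{z}^2)$ satisfies
\[
\D\bar\D\log q=\frac{1}{(1-\abs{z}^2)^2}-\frac{\abs{\nu'}^2}{(1-\abs{\nu}^2)^2}\ge0.
\]
So the circular means of $q$ are nondecreasing, and $\abs{f(\DD_r)}/\abs{f(\DD)}$ does not exceed the value $2r^2-r^4$ that it has for constant $q$.

\section{Preliminaries}

We fix $r\in(0,1)$ and $N\ge3$, and abbreviate
\[
\delta=\pi/N,\qquad \Pi=\Pi_N,\qquad E=p_N(\overline{\DD_r}).
\]
Let $\ell$ be the Lebesgue measure on $\T=\R/2\pi\Z$, and let $I_a(t)\subset\T$ be the open arc of length $2a$ centered at $t$, where $0<a\le\pi$. The harmonic maps of $\DD$ into a convex body $K$ are exactly the Poisson integrals
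\[
f(re^{it})=\frac1{2\pi}\int_\T F(\theta)P_r(\theta-t)\,d\theta,\qquad
P_r(\theta)=\frac{1-r^2}{1-2r\cos\theta+r^2},
\]
of measurable functions $F\colon\T\to K$. Since $P_r$ is even and $P_r'<0$ on $(0,\pi)$, the kernel is a superposition of arcs:
\begin{equation}\label{layer}
P_r(\theta-t)=P_r(\pi)+\int_0^\pi\one_{I_a(t)}(\theta)\,\abs{P_r'(a)}\,da.
\end{equation}
This decomposition is also the starting point of~\cite{ZK}.

We use some standard convex geometry, for which see~\cite{Sch}. The support function of $K$ is $h_K(v)=\max_{w\in K}\re(w\bar v)$, $v\in\C$. The length measure $S_K$ on $\T$ is the image of arclength on $\D K$ under the argument of the outer normal. It equals $H''+H$ in the sense of distributions, where $H(\phi)=h_K(e^{i\phi})$. The mixed area
\begin{equation}\label{mixed}
V(K_1,K_2)=\frac12\int_\T h_{K_1}(e^{i\phi})\,dS_{K_2}(\phi)
\end{equation}
is symmetric, hence linear in each support function, and $V(K,K)=\abs{K}$.

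Next we describe the set $E$. The Fourier expansion of $p_N$ is
\begin{equation}\label{fourier}
p_N(re^{i\theta})=\sum_{n\equiv1\ (\mathrm{mod}\ N)}\frac{\sin n\delta}{n\delta}\,r^{\abs{n}}e^{in\theta}.
\end{equation}
Here $\sin n\delta=(-1)^k\sin\delta$ for $n=1+kN$. Summing two geometric series, we find for $z=re^{i\theta}$ that
\[
\frac{\D p_N}{\D\theta}
=\frac{i\sin\delta}{\delta}\left(\frac{z}{1+z^N}-\frac{\bar z^{N-1}}{1+\bar z^N}\right)
=\frac{i\sin\delta}{\delta}\,\frac{(1-r^{2N-2})\,z}{\abs{1+z^N}^2}\,\big(1-\beta e^{-iN\theta}\big),
\]
where
\[
\beta=\frac{r^{N-2}}{1+r^2+\dots+r^{2N-4}}<\frac1{N-1}
\]
by the inequality of arithmetic and geometric means. The argument of $\D p_N/\D\theta$ has derivative at least $1-N\beta/(1+\beta)>0$, and its total increment is $2\pi$. Therefore $p_N$ maps the circle $\abs{z}=r$ homeomorphically onto a smooth convex curve of positive curvature. By the Rad\'o--Kneser--Choquet theorem, $p_N$ is injective in $\DD_r$ and $E$ is the convex body bounded by this curve. Note that $S_E$ has a positive density, and that $E$, like $\Pi$, is invariant under conjugation and under multiplication by $\omega$. Finally, \eqref{fourier} and Green's formula give
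\begin{equation}\label{areaE}
\abs{E}=\frac{\pi\sin^2\delta}{\delta^2}\sum_{n\equiv1\ (\mathrm{mod}\ N)}\frac{r^{2\abs{n}}}{n}
=\frac{\pi\sin^2\delta}{\delta^2}\int_0^{r^2}\frac{1-x^{N-2}}{1-x^N}\,dx
=\Lambda_N(r)\abs{\Pi},
\end{equation}
because $\abs{\Pi}=N\sin\delta\cos\delta$.

\section{Proof of Theorem~\ref{npoint}}\label{secnpoint}

Let $t_j\in\T$ be arbitrary points indexed by $j\in\Z_N=\Z/N\Z$. They need not be distinct or arranged in cyclic order. Put
\[
Q(\theta)=\frac1N\sum_j\omega^jP_r(\theta-t_j).
\]
For any convex body $K$, any harmonic map $f\colon\DD\to K$ and any $v\in\C$,
\begin{equation}\label{dual}
\frac1N\sum_j\re\big(\bar v\,\omega^{-j}f(re^{it_j})\big)
=\frac1{2\pi}\int_\T\re\big(F\,\overline{vQ}\big)\,d\theta
\le\frac1{2\pi}\int_\T h_K(vQ)\,d\theta.
\end{equation}
We are going to prove that
\begin{equation}\label{key}
\frac1{2\pi}\int_\T h_\Pi(vQ)\,d\theta\le h_E(v),\qquad v\in\C.
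\end{equation}
This implies the theorem. Indeed, \eqref{dual}, \eqref{key} and the maximum principle give $\frac1N\sum_j\re(\bar v\,\omega^{-j}f(z_j))\le h_E(v)$ for all $v$ and all $z_j\in\overline{\DD_r}$, and $E$ is convex.

Both sides of~\eqref{key} are positively homogeneous in $v$. They do not change when $v$ is replaced by $\omega v$, or when $v$ and $t_j$ are replaced by $\bar v$ and $t_{-j}$. So it is enough to consider $v=e^{i\phi}$ with $0\le\phi\le\delta$.

\textbf{Step 1.} We first reduce~\eqref{key} to a counting problem. Let $c_k=\re(\bar v\omega^k)=\cos(2k\delta-\phi)$. Let $k_1,\dots,k_N$ be the first $N$ terms of the sequence $0,1,-1,2,-2,\dots$, and define
\[
\gamma_m=c_{k_m},\qquad J_m=\{k_1,\dots,k_m\}\subset\Z_N.
\]
Since $(m-1)\delta\le\abs{2k_m\delta-\phi}\le m\delta$, we have $\gamma_1\ge\dots\ge\gamma_N$. Moreover,
\begin{equation}\label{abel}
c_k=\gamma_N+\sum_{m=1}^{N-1}(\gamma_m-\gamma_{m+1})\one_{J_m}(k),\qquad\sum_kc_k=0.
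\end{equation}

Choose a measurable function $\kappa\colon\T\to\Z_N$ such that the maximum defining $h_\Pi(vQ(\theta))$ is attained at the vertex $\omega^{\kappa(\theta)}$. Then
\[
h_\Pi(vQ(\theta))=\frac1N\sum_kc_k\,P_r(\theta-t_{\kappa(\theta)-k}).
\]
For $0<a\le\pi$ and $1\le m\le N-1$ let
\begin{gather*}
A_a(\theta)=\{k\in\Z_N\colon\theta\in I_a(t_{\kappa(\theta)-k})\},\\
M_m(a)=\frac1N\int_\T\#\big(A_a(\theta)\cap J_m\big)\,d\theta,\qquad
D_m(a)=\frac1N\int_\T\#\big(A_a(\theta)\triangle J_m\big)\,d\theta,
\end{gather*}
where $\#$ is cardinality and $\triangle$ is the symmetric difference. The number $\#A_a(\theta)$ counts the indices $j$ with $\theta\in I_a(t_j)$, so $\frac1N\int_\T\#A_a\,d\theta=2a$. Also $\frac1N\int_\T\#J_m\,d\theta=2m\delta$. Consequently,
\begin{equation}\label{MD}
M_m(a)\le\min(2a,2m\delta),\qquad M_m(a)=a+m\delta-\tfrac12D_m(a).
\end{equation}
From~\eqref{layer} and~\eqref{abel} we obtain
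\[
\int_\T h_\Pi(vQ)\,d\theta=\int_0^\pi\Big\{2a\gamma_N+\sum_{m=1}^{N-1}(\gamma_m-\gamma_{m+1})M_m(a)\Big\}\abs{P_r'(a)}\,da.
\]

There is a parallel formula for $p_N$. Up to a finite set, the union of the arcs $I_\delta(2k\delta)$ over $k\in J_m$ is
\[
G_m=\begin{cases}I_{m\delta}(0),&m\text{ odd},\\ I_{m\delta}(\delta),&m\text{ even}.\end{cases}
\]
By~\eqref{abel}, the boundary function of $\re(\bar vp_N)$ has mean zero and equals $\gamma_N+\sum_m(\gamma_m-\gamma_{m+1})\one_{G_m}$. Applying~\eqref{layer} to its Poisson integral and subtracting, we get for every $t\in\T$
\begin{multline}\label{gap}
\re\big(\bar vp_N(re^{it})\big)-\frac1{2\pi}\int_\T h_\Pi(vQ)\,d\theta\\
=\sum_{m=1}^{N-1}\frac{\gamma_m-\gamma_{m+1}}{2\pi}\int_0^\pi\big\{\ell(I_a(t)\cap G_m)-M_m(a)\big\}\abs{P_r'(a)}\,da.
\end{multline}
It suffices to find a single $t$ for which the expression in braces is nonnegative for all $a$ and $m$. The first bound in~\eqref{MD} is too weak for this, because the arcs $G_m$ have two different centers.

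\textbf{Step 2.} We claim that if $m,n\in\{1,\dots,N-1\}$ have opposite parity, then
\begin{equation}\label{parity}
D_m(a)+D_n(b)\ge2\delta,\qquad 0<a,b\le\pi.
\end{equation}
Assume $m<n$ and write $n-m=2d-1$. For $A,B\subset\Z_N$ define
\[
W(A,B)=\sum_{k\in A}\big\{\one_B(k+d)-\one_B(k-d)\big\}
=\sum_{k\in B}\big\{\one_A(k-d)-\one_A(k+d)\big\}.
\]
The two expressions show that $W$ changes by at most $1$ when one element is added to or removed from either set. Hence
\begin{equation}\label{lip}
\abs{W(A,B)-W(J_m,J_n)}\le\#(A\triangle J_m)+\#(B\triangle J_n).
\end{equation}

The set $J_m$ consists of consecutive residues, and $J_n$ is obtained from it by adding $d$ residues at one end and $d-1$ at the other. If $J_m$ is shifted by $d$ toward the first end, it stays in $J_n$. If it is shifted by $d$ toward the second end, exactly one of its elements leaves $J_n$, because $n<N$. Thus $\abs{W(J_m,J_n)}=1$.

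On the other hand, the substitution $j=\kappa(\theta)-k$ gives
\[
W\big(A_a(\theta),A_b(\theta)\big)=\sum_j\one_{I_a(t_j)}(\theta)\big\{\one_{I_b(t_{j-d})}(\theta)-\one_{I_b(t_{j+d})}(\theta)\big\},
\]
which no longer involves $\kappa$. Integrating and shifting the index in the second term, we find
\[
\int_\T W(A_a,A_b)\,d\theta=\sum_j\Big\{\ell\big(I_a(t_j)\cap I_b(t_{j-d})\big)-\ell\big(I_a(t_{j-d})\cap I_b(t_j)\big)\Big\}.
\]
Every term of this sum vanishes, since a reflection of $\T$ interchanges $t_j$ and $t_{j-d}$. Now put $A=A_a(\theta)$ and $B=A_b(\theta)$ in~\eqref{lip} and integrate over $\T$. The result is $2\pi\le N(D_m(a)+D_n(b))$, which is~\eqref{parity}.

\textbf{Step 3.} Define $t\in[0,\delta]$ by
\[
t=\min\Big(\delta,\ \tfrac12\inf\{D_m(a)\colon m\text{ odd},\ 1\le m\le N-1,\ 0<a\le\pi\}\Big).
\]
Let $d_m$ be the distance from $t$ to the center of $G_m$, so that $d_m=t$ for odd $m$ and $d_m=\delta-t$ for even $m$. Then $D_m(a)\ge2d_m$ for all $a$ and $m$. This holds by the definition of $t$ when $m$ is odd, and by~\eqref{parity} when $m$ is even. Therefore~\eqref{MD} yields
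\[
M_m(a)\le\min(2a,\ 2m\delta,\ a+m\delta-d_m)\le\ell\big(I_a(t)\cap G_m\big).
\]
The last inequality holds because $I_a(t)$ and $G_m$ are arcs of lengths $2a$ and $2m\delta$ whose centers are at distance $d_m$. Thus the right-hand side of~\eqref{gap} is nonnegative. Since $p_N(re^{it})\in E$, we have proved~\eqref{key}, and with it Theorem~\ref{npoint}.

\textbf{Step 4.} In the next section we will need one case of equality. Suppose that a harmonic map $f\colon\DD\to\Pi$ satisfies
\begin{equation}\label{eqhyp}
\frac1N\sum_j\re\big(\omega^{-j}f(re^{it_j})\big)\ge p_N(r).
\end{equation}
We show that $f=p_N\circ R$ for a Euclidean isometry $R$ of $\DD$.

Use~\eqref{gap} with $v=1$ and $t=0$. Now $\gamma_m=\gamma_{m+1}$ for even $m$. For odd $m$ we have $\gamma_m>\gamma_{m+1}$ and
\[
\ell(I_a(0)\cap G_m)=\min(2a,2m\delta)\ge M_m(a).
\]
Hence~\eqref{eqhyp} forces equality in~\eqref{dual} and, since $M_m$ is continuous, equality in the last display for all $a$ and all odd $m\le N-1$. Taking $a=m\delta$ in~\eqref{MD} we get $D_m(m\delta)=0$. That is,
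\begin{equation}\label{rigid}
A_{m\delta}(\theta)=J_m\quad\text{for a.e. }\theta\text{ and all odd }m\le N-1.
\end{equation}

For $m=1$ this says that, almost everywhere, $\theta\in I_\delta(t_j)$ if and only if $\kappa(\theta)=j$. So the arcs $I_\delta(t_j)$ tile the circle. This conclusion is valid for every admissible choice of $\kappa$, which means that the maximizing vertex is unique for almost every $\theta$. Equality in~\eqref{dual} then implies $F=\omega^j$ a.e.\ on $I_\delta(t_j)$. Finally, the two neighbors of $I_\delta(t_j)$ in the tiling are $I_\delta(t_{j-1})$ and $I_\delta(t_{j+1})$. This is obvious if $N=3$, and follows from~\eqref{rigid} with $m=3$ if $N\ge4$. Thus either $t_j=t_0+2j\delta$ for all $j$, or $t_j=t_0-2j\delta$ for all $j$. In both cases $f=p_N\circ R$.

\section{Proof of Theorem~\ref{main}}

Let $C=\co f(\overline{\DD_r})$. This is the closure of $\co f(\DD_r)$, so the two sets have the same area. An invertible affine map of the target preserves both harmonicity and the ratio $\abs{C}/\abs{K}$. In view of~\eqref{areaE}, equality does hold for the maps listed in the theorem.

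\textbf{Step 1.} Suppose first that $K=\Pi$. Consider the Minkowski average
\[
C^*=\frac1N\sum_j\omega^{-j}C.
\]
By the Brunn--Minkowski inequality, $\abs{C}\le\abs{C^*}$. By the maximum principle, for each $v$ there are points $t_j$ such that $h_{C^*}(v)$ equals the left-hand side of~\eqref{dual}. Hence~\eqref{key} gives $C^*\subset E$, and~\eqref{main1} follows from~\eqref{areaE}.

If equality holds, then $C^*=E$, and so $h_{C^*}(1)\ge p_N(r)$. Thus~\eqref{eqhyp} holds for some $t_j$, and $f=p_N\circ R$. By affine invariance, the inequality and its equality statement are now established for all affine images of $\Pi$. These include all triangles when $N=3$ and all parallelograms when $N=4$.

\textbf{Step 2.} We turn to case (c), and place the center of rotation at the origin. The length measure of $e^{i\psi}\Pi$ consists of $N$ equal atoms at the points $\psi+\delta+2k\delta$. Since $S_K$ is invariant under the shift by $2\delta$, there is a finite positive measure $\sigma$ on $[0,2\delta)$ such that $S_K=\int S_{e^{i\psi}\Pi}\,d\sigma(\psi)$. It follows that
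\begin{equation}\label{decomp}
h_K(v)=\int h_\Pi(e^{-i\psi}v)\,d\sigma(\psi).
\end{equation}
Indeed, the difference of the two sides is a real-linear function of $v$ that is invariant under $v\mapsto\omega v$, so it vanishes. Define a convex body $K'$ by
\[
h_{K'}(v)=\int h_E(e^{-i\psi}v)\,d\sigma(\psi).
\]
With $C^*$ and $t_j$ as in Step~1, we obtain from~\eqref{dual}, \eqref{decomp} and~\eqref{key} that
\[
h_{C^*}(v)\le\int\frac1{2\pi}\int_\T h_\Pi(e^{-i\psi}vQ)\,d\theta\,d\sigma(\psi)\le h_{K'}(v).
\]
Therefore $\abs{C}\le\abs{C^*}\le\abs{K'}$. Bilinearity and rotational invariance of the mixed area give
\begin{equation}\label{bilin}
\begin{split}
\abs{K'}&=\iint V\big(e^{i\abs{\psi-\psi'}}E,E\big)\,d\sigma(\psi)\,d\sigma(\psi'),\\
\abs{K}&=\iint V\big(e^{i\abs{\psi-\psi'}}\Pi,\Pi\big)\,d\sigma(\psi)\,d\sigma(\psi').
\end{split}
\end{equation}

To compare the integrands, let $0\le\alpha<2\delta$ and $\rho=\cos(\alpha-\delta)/\cos\delta$. At each unit outer normal to a side of $\Pi$, the support functions of $e^{i\alpha}\Pi$ and $\Pi$ equal $\cos(\alpha-\delta)$ and $\cos\delta$, respectively. So $V(e^{i\alpha}\Pi,\Pi)=\rho\abs{\Pi}$. Next, write $e^{i\alpha}=x+y\omega$ with $x,y\ge0$. Multiplying by $e^{-i\delta}$ and taking real parts, we see that $x+y=\rho$. Since $E$ is convex and $\omega E=E$, it follows that $e^{i\alpha}E\subset xE+y\omega E=\rho E$. Hence
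\begin{equation}\label{compare}
V(e^{i\alpha}E,E)\le\rho\abs{E}=\Lambda_N(r)\,V(e^{i\alpha}\Pi,\Pi).
\end{equation}
Together with~\eqref{bilin} this gives $\abs{K'}\le\Lambda_N(r)\abs{K}$, and~\eqref{main1} follows.

If $\alpha\ne0$, then $\rho>1$, so the inclusion $e^{i\alpha}E\subset\rho E$ is proper. As $S_E$ has a positive density, \eqref{mixed} shows that~\eqref{compare} is strict. Consequently, equality in~\eqref{main1} requires $\sigma$ to be a point mass. Then $K$ is a regular $N$-gon, and Step~1 applies.

\textbf{Step 3.} In cases (a) and (b) we split the vertical chords of $K$ into chords of triangles or parallelograms. The underlying convexity principle is due to Rogers and Shephard~\cite{RS}. It was used by Campi, Colesanti and Gronchi~\cite{CCG} to show that the same shapes are extremal in Sylvester's problem.

Write $f=u+iw$. For a continuous real function $g$ on $\overline{\DD_r}$ let
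\[
\norm{g}_u=\abs{\co\,(u+ig)(\overline{\DD_r})},
\]
so that $\abs{C}=\norm{w}_u$. The vertical chord of this convex hull with abscissa $x$ has length $\sup\int g\,d(\mu-\mu')$, the supremum being taken over probability measures $\mu,\mu'$ on $\overline{\DD_r}$ with $\int u\,d\mu=\int u\,d\mu'=x$. Integration in $x$ shows that $\norm{\cdot}_u$ is a continuous seminorm on the space of continuous functions.

Choose a direction that is not parallel to any segment in $\D K$; this excludes only countably many directions. An affine map makes this direction vertical and sends the leftmost and rightmost points of $K$ to $0$ and $1$. We may therefore assume that
\[
K=\{x+iy\colon0\le x\le1,\ -g_-(x)\le y\le g_+(x)\},
\]
where $g_\pm$ are continuous concave functions vanishing at $0$ and $1$. Green's representation on $[0,1]$ expresses them in terms of tent functions:
\[
g_\pm(x)=\int_{(0,1)}\tau_s(x)\,d\sigma_\pm(s),\qquad
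\tau_s(x)=\min\Big(\frac xs,\frac{1-x}{1-s}\Big),
\]
where $\sigma_\pm$ is the positive measure $-s(1-s)g_\pm''$. Since $\int_0^1\tau_s\,dx=1/2$, the total mass of $\sigma_++\sigma_-$ is $2\abs{K}$.

The boundary function of $f$ can be written as
\[
F=U+i\big\{\lambda g_+(U)-(1-\lambda)g_-(U)\big\}
\]
with measurable $U,\lambda\colon\T\to[0,1]$. Let $w_s^+$ and $w_s^-$ be the Poisson integrals of $\lambda\tau_s(U)$ and $-(1-\lambda)\tau_s(U)$. They are bounded by $1$, depend continuously on $s$ in the uniform norm, and satisfy
\begin{equation}\label{wsplit}
w=\int w_s^+\,d\sigma_+(s)+\int w_s^-\,d\sigma_-(s).
\end{equation}
The harmonic map $u+iw_s^\pm$ takes values in the triangle with vertices $0$, $1$, $s\pm i$, whose area is $1/2$. By Step~1,
\[
\abs{C}\le\int\norm{w_s^+}_u\,d\sigma_+(s)+\int\norm{w_s^-}_u\,d\sigma_-(s)\le\frac{\Lambda_3(r)}{2}\cdot2\abs{K},
\]
which proves~\eqref{main1} in case (a).

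In case (b) the center of $K$ is the point $1/2$, so $g_-(x)=g_+(1-x)$. Hence $\sigma_-$ is the image of $\sigma_+$ under $s\mapsto1-s$, and $\sigma_+$ has total mass $\abs{K}$. The map $u+i(w_s^++w_{1-s}^-)$ takes values in the parallelogram with vertices $0$, $1-s-i$, $1$, $s+i$, whose area is $1$. Now~\eqref{wsplit} and Step~1 give
\[
\abs{C}\le\int\norm{w_s^++w_{1-s}^-}_u\,d\sigma_+(s)\le\Lambda_4(r)\abs{K}.
\]

\textbf{Step 4.} Suppose that equality holds in case (a) or (b). Then almost all of the auxiliary maps in Step~3, with respect to the corresponding measure $\sigma_\pm$, are extremal for their triangles or parallelograms. By Step~1, the essential range of the boundary function of such a map is precisely the set of vertices of its target. So the essential range of $U$ is $\{0,s,1\}$ in case (a) and $\{0,s,1-s,1\}$ in case (b).

Since $U$ does not depend on $s$, the measure $\sigma_++\sigma_-$ is supported on at most $N-2$ points. Thus $K$ is a polygon whose vertices other than $0$ and $1$ lie on at most $N-2$ vertical lines. Knowing that $K$ is a polygon, we can repeat the argument with a direction that is not parallel to any line through two vertices. We conclude that $K$ has at most $N$ vertices. Hence $K$ is a triangle in case (a) and a parallelogram in case (b), and Step~1 identifies $f$. This completes the proof of Theorem~\ref{main}.

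\section{Proof of Theorem~\ref{perim}}

The radial limits $F(\theta)$ exist almost everywhere and lie on the Jordan curve $\D f(\DD)$. The images of the corresponding radii are arcs from $f(0)$ to this curve, and inside $f(\DD)$ they meet only at $f(0)$. Hence their endpoints follow the curve in the cyclic order of the radii, possibly with repetitions (see also~\cite[\S3.3]{Du}). Thus $F$ agrees a.e.\ with a function of total variation at most $L$ on $\T$.

Let $F\sim\sum_na_ne^{in\theta}$. We average rotated copies of $F$ to form the smooth closed curve
\[
G(\theta)=\frac1{2\pi}\int_\T e^{it}F(\theta-t)P_r(t)\,dt=\sum_{n\in\Z}r^{\abs{n-1}}a_ne^{in\theta}.
\]
Its derivative is
\begin{equation}\label{Gprime}
G'(\theta)=\frac{e^{i\theta}}{2\pi}\int_\T P_r(\theta-t)\,e^{-it}\,dF(t),
\end{equation}
so the length of $G$ is at most $L$. The isoperimetric inequality in the form given by Hurwitz (see~\cite[\S1]{Os}) states that the signed area of any closed curve, simple or not, is at most the square of its length divided by $4\pi$, with equality only for circles. Therefore
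\begin{align*}
\frac{L^2}{4\pi}\ge\frac12\int_\T\im(\overline G\,G')\,d\theta
&=\pi\sum_{n\ge1}n\abs{a_n}^2r^{2n-2}-\pi\sum_{n\ge1}n\abs{a_{-n}}^2r^{2n+2}\\
&=\frac1{r^2}\iint_{\DD_r}\big(\abs{\D f}^2-r^4\abs{\bar\D f}^2\big).
\end{align*}
Since $\abs{f(\DD_r)}=\iint_{\DD_r}(\abs{\D f}^2-\abs{\bar\D f}^2)$, this is~\eqref{perim1}.

Equality is clear for $f(z)=az+b$. Conversely, if equality holds, then $G$ traces a circle and has length $L$. The latter requires equality in the triangle inequality applied to~\eqref{Gprime}. As $P_r>0$, this means that $e^{-it}\,dF(t)=c\,d\mu(t)$, where $\abs{c}=1$ and $\mu$ is a positive measure. Then $\arg G'(\theta)=\theta+\arg c$, so $\abs{G'(\theta)}$ is the radius of curvature of $G$, which is constant. It follows that $G'$ is a constant multiple of $e^{i\theta}$. Hence $a_n=0$ for $n\ne0,1$, and $f(z)=a_1z+a_0$.

\end{document}
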